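\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,enumitem}
\allowdisplaybreaks
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bk}{\mathbf{k}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Spectral resolution and instance-optimal change point detection in linear models with unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
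How many observations are needed to detect a change in the coefficients of a Gaussian linear model when the covariance of the regressors is unknown and no basis is preferred? We answer this question for every covariance matrix and every change vector, up to constant factors, with no condition on the dimension, rank or condition number. The answer is explicit. A sample of a given size resolves the spectrum of the covariance only down to a local scale, and detectability is decided by an energy of the change smoothed at that scale. The lower bound holds against all tests and is proved by iterating the symmetries of the Gram matrix. The matching upper bound is attained by scanning with a preconditioner learnt from the regressors. As a consequence we obtain the worst-case detection boundary for each spectrum, and a single data-driven test that attains it for all spectra. We also show that, without control of the condition number, sparsity of the change makes detection possible, whereas sparsity of the covariance-weighted change does not.
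\end{abstract}

\section{Introduction}

Most theory for change points in high-dimensional regression rests on sparsity, either of the coefficients (Lee et al., 2016; Rinaldo et al., 2021) or of their difference (Gao and Wang, 2022). Cho et al.\ (2024) avoid estimating the coefficients by scanning the covariance between the response and the regressors. Cho and Li (2025) extend this idea to dense changes and ask which structure determines the difficulty of the problem. They propose the \emph{inherent sparsity} $|\Sigma^{1/2}\delta|_0$, where $\Sigma$ is the covariance of the regressors and $\delta$ is the change.

Their lower bound is obtained by whitening, so it does not reflect the cost of not knowing $\Sigma$. Their upper bounds exceed it by factors as large as the condition number, which is unbounded for factor models and for functional or kernel features. It has thus remained open how hard a given change is to detect when $\Sigma$ is unknown. We settle this in the model
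\begin{equation}\label{model}
Y_t=\begin{cases}x_t^\top\beta_0+\sigma_0\varepsilon_t,&1\le t\le\theta,\\ x_t^\top\beta_1+\sigma_1\varepsilon_t,&\theta<t\le n,\end{cases}
\end{equation}
where $x_t\sim\mathcal N_p(0,\Sigma)$ and $\varepsilon_t\sim\mathcal N(0,1)$ are all independent. We write $\delta=\beta_1-\beta_0$, $\Delta=\min(\theta,n-\theta)$ and $\Psi=\max_{i}\max(|\Sigma^{1/2}\beta_i|,\sigma_i)$. The model of Cho and Li (2025) is the case $\sigma_0=\sigma_1$. The contributions, in the order in which they appear, are as follows.

\begin{enumerate}[label=(\roman*)]
\item \emph{The difficulty of every instance.} We define an explicit \emph{resolved signal} $\cS_m=\cS_m(\Sigma,\delta)$, $m>0$. The sample size needed to detect the change, when the orientation of $(\Sigma,\delta)$ is unknown, is of the order of the solution of $m\cS_m=\Psi^2$ (Theorem~\ref{main}). Table~\ref{tab} gives examples.

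\item \emph{A lower bound for arbitrary spectra.} The lower bound is non-asymptotic, and holds even if the eigenvalues of $\Sigma$ and the size of the change along each eigenvector are revealed. See Section~\ref{s:lower}.

\item \emph{Preconditioned covariance scanning.} The matching test treats small eigenvalues by a ridge correction, whose penalty may be negative, and the others by local spectral filters. See Section~\ref{s:upper}.

\item \emph{Adaptation and the role of conditioning.} We find the worst-case boundary for each spectrum and attain it without knowing any parameter. The condition number in the dense-regime bound of Cho and Li (2025) is necessary when $p\ge Cn$ and removable when $p\le cn$. See Section~\ref{s:adapt}.

\item \emph{Which sparsity helps.} Over unrestricted covariances, an $s$-sparse $\delta$ is detectable at the rate $s\log(ep/s)$. Inherent sparsity equal to one does not permit detection once $p\ge n+2$. See Section~\ref{s:sparse}.
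\end{enumerate}

\begin{table}[t]
\centering
\caption{Order of $\delta^\top\Sigma\delta/\cS_m$. With $m\asymp n$, this is the level that $\Delta\,\delta^\top\Sigma\delta/\Psi^2$ must reach. Here $p\ge2$, $|v|=1$, $-1<\vartheta\le1$, $\gamma>1/2$ is fixed, and $\nu_j$ is defined in \eqref{nu}.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Covariance&Change&Boundary\\
\midrule
arbitrary&in the eigenspace of $\lambda_j$&$\sqrt m\,\nu_j/\lambda_j$\\
$I_p$&arbitrary&$\sqrt p$\\
$I_p+\vartheta vv^\top$, $|\vartheta|\le\frac13\sqrt{p/m}$&along $v$&$\sqrt p/(1+\vartheta)$\\
$I_p+\vartheta vv^\top$, $|\vartheta|\ge2\sqrt{p/m}$&along $v$&$1$\\
$\lambda_j=j^{-\gamma}$&along eigenvector $j\le m$&$1\vee(j/\sqrt m)$\\
$\lambda_j=j^{-\gamma}$&along eigenvector $j>m$&$\sqrt m\,(j/m)^\gamma$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Notations.}
We use $|\cdot|$ for the Euclidean norm, $|\cdot|_0$ for the number of non-zero entries, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, are universal unless a subscript shows a dependence. We write $\Sigma=V\Lambda V^\top$, where $r$ is the rank, $V^\top V=I_r$, and $\Lambda$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_r>0$. Put $u=\Lambda^{1/2}V^\top\delta$, so that $|u|^2=\delta^\top\Sigma\delta\le4\Psi^2$, and $L=\log\log(8n/\Delta)\ge1$. A matrix of regressors is written $X=Z\Lambda^{1/2}V^\top$, where $Z$ has independent standard Gaussian columns $z_1,\dots,z_r$. Its Gram matrix is $K=XX^\top=\sum_j\lambda_jz_jz_j^\top$.

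\section{Minimax lower bound}\label{s:lower}

\subsection{Spectral resolution and the critical sample size}

Fix $\Sigma$, $\delta$ and $\Psi$ with $0<|u|\le2\Psi$, and an integer $1\le\Delta\le n/2$. Let $\cP_1$ consist of the laws \eqref{model} with covariance $O\Sigma O^\top$ and change $O\delta$ for some orthogonal $O$, response scale at most $\Psi$, and both segments of length at least $\Delta$. Let $\cP_0$ consist of all laws with $\beta_0=\beta_1$ and $\sigma_0=\sigma_1$, whatever the covariance. The minimax risk over tests $\psi$ is
\[
\cR=\inf_\psi\Big\{\sup_{\cP_0}\E\psi+\sup_{\cP_1}\E(1-\psi)\Big\}.
\]
Averaging over $O$ shows that $\cR$ is also the smallest risk of a rotation-invariant test at the single pair $(\Sigma,\delta)$. Chow's test, ridge and principal component tests, and the QcScan procedure of Cho and Li (2025) are all rotation invariant.

For $m>0$ and $a\ge0$, define the \emph{resolution} of the spectrum at $a$ by
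\begin{equation}\label{nu}
\nu_m(a)=\inf\Big\{\nu>0:\ \sum_{k=1}^r\frac{\lambda_k^2}{(|\lambda_k-a|+\nu)^2}\le m\Big\},\qquad \nu_j=\nu_m(\lambda_j),
\end{equation}
and the \emph{resolved signal} by
\begin{equation}\label{S}
\cS_m=\Big(\frac1m\sum_{j,k=1}^r\frac{\lambda_j\lambda_k\,u_j^2u_k^2}{D_{jk}^2}\Big)^{1/2},\qquad D_{jk}=|\lambda_j-\lambda_k|+\nu_j+\nu_k .
\end{equation}
Informally, $m$ observations cannot separate eigenvectors whose eigenvalues lie within $\nu_m(a)$ of $a$. Directly from \eqref{nu},
\begin{equation}\label{basic}
|\nu_m(a)-\nu_m(a')|\le|a-a'|,\qquad \sum_k\frac{\lambda_k^2}{(|\lambda_k-\lambda_j|+\nu_j)^2}=m,\qquad \nu_j\ge\frac{\lambda_j}{\sqrt m}.
\end{equation}
Hence $\cS_m\le|u|^2/2$. Also, $\sqrt m\,\cS_m$ is continuous and non-decreasing in $m$. There is therefore a unique $n^*\ge1/2$ with
\[
n^*\cS_{n^*}=\Psi^2 .
\]

\begin{thm}\label{main}
Let $\alpha\in(0,1)$, $\eta\in(0,1/2]$ and $\Delta\ge\eta n$. For every $p$, $\Sigma$, $\delta$ and $\Psi$ as above,
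\[
\cR\ge1-\frac{Cn}{n^*},\qquad\text{and}\qquad \cR\le\alpha\quad\text{whenever}\quad n\ge C_{\alpha,\eta}\,n^*.
\]
Both statements remain true if $\cP_1$ is restricted to $\sigma_0=\sigma_1$.
\end{thm}

If $\delta$ lies in the eigenspace of $\lambda_j$, then $\cS_m=|u|^2\lambda_j/(2\sqrt m\,\nu_j)$, and Table~\ref{tab} follows by solving \eqref{basic} for $\nu_j$. In the spiked case the equation reads $(1+\vartheta)^2/\nu^2+(p-1)/(|\vartheta|+\nu)^2=m$. The boundary collapses when $|\vartheta|\asymp\sqrt{p/m}$, the scale at which a spike becomes visible (Baik et al., 2005). For $\lambda_j=j^{-\gamma}$, the sum in \eqref{nu} at $a=\lambda_j$ has order $\lambda_j^2/\nu^2$ for $\nu\le\lambda_j/j$, order $j\lambda_j/\nu$ for $\lambda_j/j\le\nu\le\lambda_j$, and order $\nu^{-1/\gamma}$ for $\lambda_j\le\nu\le1$. These examples show that neither $\delta^\top\Sigma\delta$ nor $|\Sigma\delta|^2$ determines the difficulty.

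\subsection{General segment length}

\begin{thm}\label{lower}
For every $m>0$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $1-\cR\le C(n\cS_m/\Psi^2+n/m)$, even if $\cP_1$ is restricted to $\sigma_0=\sigma_1$.
\item If $|u|^2\le\Psi^2/2$, then $1-\cR\le C(\Delta\cS_m/\Psi^2+n/m)$.
\end{enumerate}
\end{thm}

The proof mixes over a Haar distributed $O$. The likelihood ratio is then a quotient of two integrals over the orthogonal group, and we do not try to evaluate it. We bound a score instead. Rotating one column of $X$ into another leaves $K$ unchanged, and this gives an exact identity of Ward (or Schwinger--Dyson) type. Averaged with the weights in \eqref{basic}, the identity shrinks the score by a factor of order $\sqrt{n/m}$, at a cost measured by $\cS_m$. We then iterate.

\begin{rem}
Reversing the signs of half of the responses turns a test of $\beta=0$ in a stationary regression into a change point problem with $\delta=2\beta$. The proof of Theorem~\ref{lower}(i) uses exactly these alternatives. So $n^*$ also gives the sample complexity of that test, for unknown noise level $\sigma$ and $|\Sigma^{1/2}\beta|\le\sigma$. For isotropic designs the rate $\sqrt p$ is known from Ingster et al.\ (2010), Dicker (2014) and Verzelen and Gassiat (2018). The closest lower bounds for unknown covariance are those of Kong and Valiant (2018). They construct particular hard covariances, and show among other things that order $p$ observations can be necessary. We are not aware of an earlier bound that is tight for each prescribed pair $(\Sigma,\delta)$.
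\end{rem}

\section{Upper bounds}\label{s:upper}

\subsection{Preconditioned covariance scanning}

The regressors at even times serve as training data. Let $t_1<\dots<t_{n'}$ be the odd times, and form the contrasts
\[
G_i=x_{t_{n'+1-i}}Y_{t_{n'+1-i}}-x_{t_i}Y_{t_i},\qquad i\le n/4 .
\]
For a symmetric matrix $M$, and with $0/0=0$, put
\[
T_h(M)=\frac{\sum_{i<i'\le h}G_i^\top MG_{i'}}{\{\sum_{i<i'\le h}(G_i^\top MG_{i'})^2\}^{1/2}} .
\]
Given matrices $M_1,\dots,M_J$ computed from the training data, the scan rejects if $T_{h_l}(M_b)>e\log(8Jl^2/\alpha)$ for some $b\le J$ and some $l\ge1$ with $h_l=\lfloor2^{-l-1}n\rfloor\ge2$. The comparison of the two ends of the sample over dyadic windows follows Liu et al.\ (2021), and the removal of diagonal terms follows Chen and Qin (2010).

Write $N=\Lambda^{1/2}V^\top MV\Lambda^{1/2}$. We say that $M$ has \emph{strength} $S>0$ if
\begin{equation}\label{strength}
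u^\top Nu>0,\qquad S\|N\|_F\le u^\top Nu,\qquad S|Nu|^2\le(u^\top Nu)^2 .
\end{equation}
When $N\succeq0$, the third condition follows from the second.

\begin{prop}\label{scan}
Under $\cP_0$ the scan rejects with probability at most $\alpha/4$. If some $M_b$ has strength $S$ with $\Delta S\ge C_{\alpha,J}\Psi^2L$, then, given the training data, it rejects with probability at least $1-\alpha/4$.
\end{prop}

It remains to learn a matrix of strength $c\,\cS_m$. In the rest of this section, $X$ and $K$ are formed from $n_0\ge C_0m$ training vectors, where $m\ge1$ and $C_0$ is a large universal constant.

\subsection{The bottom of the spectrum}

For $\nu>0$ and a universal constant $C_1$, define
\[
w_\nu=\lambda_{\min}(K)-3C_1n_0\nu,\qquad R_\nu=(K-w_\nu I)^{-1},\qquad M_\nu=I_p-X^\top R_\nu X .
\]
Up to scale, $M_\nu$ is a ridge inverse of $X^\top X$ with penalty $-w_\nu$. The penalty is negative when many small eigenvalues add a large multiple of the identity to $K$. This effect, and the splitting of the spectrum used in the proof, are familiar from work on prediction (Bartlett et al., 2020; Kobak et al., 2020; Tsigler and Bartlett, 2023).

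\begin{prop}\label{ridge}
With probability at least $1-e^{-cn_0}$, simultaneously for all positive $\nu\ge\nu_m(0)$, the matrix $M_\nu$ has strength
\[
\frac{c}{\sqrt{n_0\wedge r}}\sum_ju_j^2\min(1,\lambda_j/\nu).
\]
\end{prop}

\subsection{The resolved part of the spectrum}

The next result shows that the population eigenvectors near a given eigenvalue are captured by a few sample eigenvectors. It is a weak local law. Much more precise laws hold under regularity conditions on the spectrum (Knowles and Yin, 2017), but we need one that holds for every spectrum and loses no logarithm.

\begin{prop}\label{local}
Let $a$ be one of the $\lambda_j$, and put $\nu=\nu_m(a)$ and $y=n_0\nu$. There is a number $x$, depending only on $(\Lambda,a,m,n_0)$, such that the filter $\phi(t)=y^2/\{(t-x)^2+y^2\}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\E\tr\phi(K)\le2n_0\nu^2/a^2$.
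\item If $|\lambda_j-a|\le\nu$, then $z_j^\top\phi(K)z_j\ge n_0/36$ with probability at least $0.99$.
\item With probability at least $4/5$, more than half of the eigenvalues of $K$ lie within $2n_0(a+2\nu)$ of $x$.
\end{enumerate}
\end{prop}

Let $\nu_\circ=\nu_m(0)\vee\lambda_r$ and $\sH=\{j:\lambda_j>\nu_\circ/2\}$. Partition $\sH$ into cells as follows. Take an unassigned $j\in\sH$ with the largest $\nu_j$, and set $a_I=\lambda_j$ and $\nu_I=\nu_j$. Let the cell $I$ contain all unassigned $k\in\sH$ with $|\lambda_k-a_I|\le\nu_I/6$, and repeat. With $\phi_I$ the filter for $a_I$, define
\begin{equation}\label{filter}
e_I=\sum_{j\in I}u_j^2,\quad c_I=\frac{e_Ia_I^2}{m\nu_I^2},\quad f=\max_Ic_I\phi_I,\quad M'=n_0X^\top R_{\nu_\circ}f(K)R_{\nu_\circ}X .
\end{equation}
We compute $M_{\nu_\circ}$ and $M'$ on each of $\lceil24\log(4/\alpha)\rceil$ disjoint training blocks of size $n_0=\lceil C_0m\rceil$, and scan with all of them.

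\begin{thm}\label{upper}
If $1\le m\le c_\alpha n$ and $\Delta\cS_m\ge C_\alpha\Psi^2L$, this test has risk at most $\alpha$. In particular, $\cR\le\alpha$.
\end{thm}

For all segment lengths, Theorems~\ref{lower}(ii) and~\ref{upper} thus place the boundary at $\Delta\cS_m\asymp\Psi^2$ with $m\asymp n$. The remaining factor $L$ is bounded when $\Delta\asymp n$, and we do not claim that it is sharp otherwise.

\begin{rem}
The test is rotation invariant, but it uses the numbers $(\lambda_j,u_j^2)$, which specify $\cP_1$. It is instance optimal in this sense; we do not claim that one test is optimal at all instances at once. Spectral regularisation of tests for a mean has been studied extensively since Bai and Saranadasa (1996) exposed the weakness of Hotelling's test. Li et al.\ (2020) optimise over ridge penalties, Robinson and Latimer (2025) over nonlinear shrinkers, and Li and Xu (2026) use ridge statistics for changes in mean. These works assume that $p/n$ and the spectral distribution converge, and compare tests within a given family. Theorem~\ref{main} does not identify leading constants, but it needs no such assumption and compares against all tests.
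\end{rem}

\section{Adaptation to the unknown spectrum, and sparsity}

\subsection{Adaptively optimal change point detection}\label{s:adapt}

We now take the worst case over the direction of $\delta$. For $x>0$, put
\[
\tau_x=\Big(\sum_{j>x}\lambda_j^2\Big)^{1/2},\qquad \rho(x)=\sqrt{x\wedge r}+\frac{\tau_x}{\lambda_r}.
\]
Use all $n_0=\lfloor n/2\rfloor$ training vectors. Let $X_1$ hold the first $k=\lfloor c_0n_0\rfloor$ of them and $X_2$ the rest. Let $\hat\nu$ be $C_2/n_0$ times the smallest non-zero singular value of $X_1X_2^\top$, where $c_0$ and $C_2$ are universal. The scan with the single matrix $M_{\hat\nu}$ needs no input other than $\alpha$, and runs in time $O(n^2(n+p))$.

\begin{thm}\label{adapt}
\begin{enumerate}[label=(\roman*)]
\item This scan has risk at most $\alpha$ against all laws \eqref{model} that satisfy
\begin{equation}\label{cond}
\Delta\sum_j\frac{u_j^2}{\sqrt{n\wedge r}+\tau_{cn}/\lambda_j}\ge C_\alpha\Psi^2L .
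\end{equation}
In particular, $\Delta\,\delta^\top\Sigma\delta\ge C_\alpha\Psi^2L\,\rho(cn)$ suffices.
\item For every $\Sigma$ there is a direction such that $\cR\ge1-\alpha$ for every $\delta$ in that direction with $\delta^\top\Sigma\delta\le\Psi^2\min\{4,\,c_\alpha\rho(C_\alpha n)/n\}$. This holds even with $\sigma_0=\sigma_1$.
\end{enumerate}
\end{thm}

The leading eigenvalues, of order $n$ in number, can therefore be neutralised however large they are. The others act as noise that no test can remove. If $r\le cn$, the boundary is $\sqrt r$ for every condition number. If $p\ge2C_\alpha n$ and the spectrum is $(\kappa,\dots,\kappa,1)$ with $\kappa\ge1$, it is $\kappa\sqrt p$, so the condition number in the guarantee for QcScan cannot be avoided. For $\Delta\asymp n$, condition \eqref{cond} is implied, up to a constant, by the requirement $\Delta|\Sigma\delta|^2\gtrsim\|\Sigma\|\Psi^2\sqrt{p\log\log n}$ of QcScan. It can be weaker by an unbounded factor.

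\subsection{Ordinary and inherent sparsity}\label{s:sparse}

Sparsity singles out a basis, and so can lower the boundary. Only one of its two forms does so uniformly in $\Sigma$.

\begin{prop}\label{sparse}
\begin{enumerate}[label=(\roman*)]
\item For each $s\le p$ there is a test with risk at most $\alpha$ against all laws \eqref{model}, with any $\Sigma$, such that $|\delta|_0\le s$ and $\Delta\,\delta^\top\Sigma\delta\ge C_\alpha\Psi^2\{s\log(ep/s)+L\}$.
\item Let $p\ge n+2$. Every test has risk at least one against the laws with $\Sigma\succ0$, $\theta=\lfloor n/2\rfloor$, $\sigma_0=\sigma_1=\Psi=1$ and $\Sigma^{1/2}\delta=(2,0,\dots,0)^\top$.
\end{enumerate}
\end{prop}

Part (i) uses an exhaustive search over supports, as Verzelen (2012) does for stationary regression, and is not computationally efficient. In part (ii) the change is as large as $\Psi$ allows, its inherent sparsity is one, and $\Sigma^{1/2}\delta$ is known. Some dependence on the conditioning of $\Sigma$ is thus necessary in the sparse-regime bound of Cho and Li (2025) as well.

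\section*{References}
{\small
\begin{description}[font=\normalfont,itemsep=0pt]
\item Bai, Z. and Saranadasa, H. (1996). Effect of high dimension: by an example of a two sample problem. \emph{Statist. Sinica} 6.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.
\item Bartlett, P., Long, P., Lugosi, G. and Tsigler, A. (2020). Benign overfitting in linear regression. \emph{PNAS} 117.
\item Biane, P. (1997). On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46.
\item Chen, S.~X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Ann. Statist.} 38.
\item Cho, H., Kley, T. and Li, H. (2024). Detection and inference of changes in high-dimensional linear regression with non-sparse structures. arXiv:2402.06915.
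\item Cho, H. and Li, H. (2025). Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.
\item Dicker, L. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101.
\item Gao, F. and Wang, T. (2022). Sparse change detection in high-dimensional linear regression. arXiv:2208.06326.
\item Ingster, Y., Tsybakov, A. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.} 4.
\item Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169.
\item Kobak, D., Lomond, J. and Sanchez, B. (2020). The optimal ridge penalty for real-world high-dimensional data can be zero or negative due to the implicit ridge regularization. \emph{JMLR} 21.
\item Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.
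\item Lee, S., Seo, M.~H. and Shin, Y. (2016). The lasso for high dimensional regression with a possible change point. \emph{J. R. Stat. Soc. B} 78.
\item Li, H., Aue, A., Paul, D., Peng, J. and Wang, P. (2020). An adaptable generalization of Hotelling's $T^2$ test in high dimension. \emph{Ann. Statist.} 48.
\item Li, H. and Xu, H. (2026). Adaptable high-dimensional change point detection via ridge regularization. arXiv:2605.24838.
\item Liu, H., Gao, C. and Samworth, R. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49.
\item Maassen, H. (1992). Addition of freely independent random variables. \emph{J. Funct. Anal.} 106.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Rinaldo, A., Wang, D., Wen, Q., Willett, R. and Yu, Y. (2021). Localizing changes in high-dimensional regression models. \emph{AISTATS}.
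\item Robinson, B. and Latimer, V. (2025). Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. arXiv:2502.02006.
\item Tsigler, A. and Bartlett, P. (2023). Benign overfitting in ridge regression. \emph{JMLR} 24.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Verzelen, N. (2012). Minimax risks for sparse regressions: ultra-high dimensional phenomenons. \emph{Electron. J. Stat.} 6.
\item Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24.
\end{description}}

\appendix
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\section{Proofs}

\subsection{Proofs for the results in Section~\ref{s:lower}}

\subsubsection{Proof of Theorem~\ref{main}}

The first claim is Theorem~\ref{lower}(i) with $m=n^*$. For the second, take $m=c_\alpha n$, which exceeds $n^*\vee1$ when $C_{\alpha,\eta}$ is large. Since $\sqrt m\,\cS_m$ is non-decreasing,
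\[
\Delta\cS_m\ge(\eta/c_\alpha)\,m\cS_m\ge(\eta/c_\alpha)\sqrt{m/n^*}\,\Psi^2 .
\]
As $L\le\log\log(8/\eta)$, Theorem~\ref{upper} applies. \qed

\subsubsection{Proof of Theorem~\ref{lower}}

\paragraph{Step 0: reduction.}
We choose one alternative, with $\theta=\Delta$, and one null.
\begin{itemize}
\item For (i), take $\beta_1=-\beta_0=\delta/2$ and $\sigma_0=\sigma_1=\Psi$. The null has zero coefficients and noise variance $\Psi^2+|u|^2/4$. Reverse the sign of $Y_t$ for $t\le\theta$, and set $h=n$.
\item For (ii), take $\beta_0=-\delta$, $\beta_1=0$, $\sigma_0^2=\Psi^2-|u|^2$ and $\sigma_1=\Psi$. The null has zero coefficients and noise variance $\Psi^2$. Discard the responses after $\theta$, which are the same independent noise under both laws, and set $h=\Delta$.
\end{itemize}
Rotate both laws by a Haar distributed $O$. Given $(X,Y)$, the law of $XO^\top$ depends only on $K$. So $1-\cR$ is at most the total variation distance between the two laws of $(K,Y)$.

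Rescale the responses to unit variance. This replaces $u$ by a multiple of itself, with factor at most $1/\Psi$ in absolute value. We call the new vector $u$ again; it satisfies $|u|^2\le1/2$. Let $\Pi$ project $\R^n$ onto its first $h$ coordinates, and let $\varepsilon$ be standard Gaussian on the range of $\Pi$ and independent of $Z$. For $s\in[0,1]$ consider
\[
Y=s\Pi Zu+\omega_s\varepsilon,\qquad \omega_s^2=1-s^2|u|^2 .
\]
The null is $s=0$ and the alternative is $s=1$. It suffices to prove that
\begin{equation}\label{goal}
\Big|\frac{d}{ds}\E f(K,Y)\Big|\lesssim h\cS_m+\frac nm,\qquad 0<s\le1,
\end{equation}
for every smooth, compactly supported $f$ with $|f|\le1$. We may assume $m\ge10n$ and $h\cS_m\le1$, since otherwise the theorem is trivial. Note that $n\ge2$.

\paragraph{Step 1: the score.}
Put $v=su/\omega_s$, and let $\cS(v)$ denote \eqref{S} with $v$ in place of $u$. Then $|v|\le s$ and $\cS(v)\le2s^2\cS_m$. Let $\pi_s$ be the density of $(Z,Y)$. At fixed $Y$,
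\[
g_j:=-\nabla_{z_j}\log\pi_s=z_j-v_j\varepsilon .
\]
The only covariances of $(Z,Y)$ that depend on $s$ are $\E Z_{ij}Y_i=su_j$, $i\le h$. The Gaussian interpolation formula and integration by parts give
\[
\frac d{ds}\E f=\sum_ju_j\sum_{i\le h}\E\frac{\partial^2f}{\partial Z_{ij}\partial Y_i}=\frac{\omega_s}s\,\E\Big[(\nabla_Yf)^\top\sum_jv_jg_j\Big].
\]
For random vectors, write $\xi\equiv\xi'$ if $\E[F(K,Y)(\xi-\xi')]=0$ for all smooth, compactly supported $F$. For a function $\xi$ of $(Z,\varepsilon)$, put
\[
\|\xi\|_*^2=\E|\xi|^2+\E\|\nabla_\varepsilon\xi\|_F^2 .
\]
Suppose that $\sum_jv_jg_j\equiv\xi$. Since $\omega_s\nabla_Y=\nabla_\varepsilon$, integration by parts in $\varepsilon$ yields
\begin{equation}\label{score}
\Big|\frac d{ds}\E f\Big|=\frac1s\big|\E[f\cdot(\varepsilon^\top\xi-\operatorname{div}_\varepsilon\Pi\xi)]\big|\le\frac{\|\Pi\xi\|_*}s .
\end{equation}
The inequality uses the Gaussian identity $\E(\varepsilon^\top\xi-\operatorname{div}_\varepsilon\Pi\xi)^2=\E|\Pi\xi|^2+\E\tr[(\nabla_\varepsilon\Pi\xi)^2]$. Our task is to find a small $\xi$.

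\paragraph{Step 2: two symmetries.}
Let $B_k=I-z_kz_k^\top$. For $k\ne j$, the vector field $\mathcal L=\lambda_jz_j^\top\nabla_{z_k}-\lambda_kz_k^\top\nabla_{z_j}$, taken at fixed $Y$, is divergence free and satisfies $\mathcal LK=0$. From $\int\mathcal L(Fz_k\pi_s)=0$ we obtain
\[
\lambda_j(z_j-z_kg_k^\top z_j)+\lambda_kz_kz_k^\top g_j\equiv0 .
\]
Substitute $g_k=z_k-v_k\varepsilon$ and $B_kz_j=B_kg_j+v_jB_k\varepsilon$. This gives
\begin{equation}\label{rot}
g_j\equiv\Big(1-\frac{\lambda_j}{\lambda_k}\Big)B_kg_j-\frac{\lambda_j}{\lambda_k}\big(v_jB_k+v_kz_kz_j^\top\big)\varepsilon .
\end{equation}
The map $z_j\mapsto-z_j$, at fixed $Y$, also preserves $K$. It multiplies $\pi_s$ by $e^{-2\chi_j}$, where $\chi_j=v_jz_j^\top\varepsilon+v_j^2|\Pi z_j|^2$. Averaging $z_j$ over its two signs gives
\begin{equation}\label{flip}
g_j\equiv\tilde g_j:=z_j\tanh\chi_j-v_j\varepsilon .
\end{equation}
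The same derivations show that \eqref{rot} and \eqref{flip} remain true after multiplication on the left by a matrix polynomial in the columns that are not moved.

\paragraph{Step 3: iteration.}
Put $d_{jk}=|\lambda_j-\lambda_k|+\nu_j$ and
\[
w_{jk}=\frac{\lambda_k^2}{md_{jk}^2},\qquad a_{jk}=w_{jk}\Big(1-\frac{\lambda_j}{\lambda_k}\Big),\qquad b_{jk}=\frac{\lambda_j\lambda_k}{md_{jk}^2}.
\]
By \eqref{basic}, $\sum_kw_{jk}=1$. Moreover,
\begin{equation}\label{weights}
\sum_ka_{jk}^2\le\frac1m,\qquad \sum_kb_{jk}b_{lk}\le\frac{4\lambda_j\lambda_l}{mD_{jl}^2},\qquad b_{jk}^2\le\frac{4\lambda_j\lambda_k}{mD_{jk}^2},\qquad w_{jk}\le w_{jj}+\frac1m .
\end{equation}
The first bound holds because $a_{jk}^2\le w_{jk}/m$. For the second, $d_{jk}+d_{lk}\ge D_{jl}$ implies $(d_{jk}d_{lk})^{-2}\le2D_{jl}^{-2}(d_{jk}^{-2}+d_{lk}^{-2})$. The third follows from $b_{jk}\le(w_{jj}w_{jk})^{1/2}\le1$ and $D_{jk}\le2d_{jk}$. The fourth follows from $\lambda_k/d_{jk}\le\max(\lambda_j/\nu_j,1)$.

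For a tuple $\bk=(k_1,\dots,k_\ell)$ of \emph{distinct} indices, let $B_\bk=B_{k_1}\cdots B_{k_\ell}$ and $a_j(\bk)=\prod_ia_{jk_i}$. Then $a_j(\bk)=0$ if $j\in\bk$, and
\begin{equation}\label{paths}
\sum_{|\bk|=\ell}a_j(\bk)^2\le m^{-\ell}.
\end{equation}
Define $\xi_\ell=\sum_{|\bk|=\ell}B_\bk\sum_jv_ja_j(\bk)g_j$, so that $\xi_0=\sum_jv_jg_j$. In each term of $\xi_\ell$, write $g_j=\sum_kw_{jk}g_j$. Apply \eqref{rot} when $k\notin\bk\cup\{j\}$, and \eqref{flip} otherwise. The result is
\begin{equation}\label{iterate}
\xi_\ell\equiv\xi_{\ell+1}+\sum_{|\bk|=\ell}B_\bk U(\bk),\qquad U=U^{(3)}-U^{(1)}-U^{(2)},
\end{equation}
where
\begin{align*}
U^{(1)}(\bk)&=\sum_{k\notin\bk}\Big(\sum_{j\ne k}v_j^2a_j(\bk)b_{jk}\Big)B_k\varepsilon,\\
U^{(2)}(\bk)&=\sum_{k\notin\bk}\sum_{j\ne k}v_jv_ka_j(\bk)b_{jk}\,z_kz_j^\top\varepsilon,\\
U^{(3)}(\bk)&=\sum_jv_ja_j(\bk)\Big(w_{jj}+\sum_{k\in\bk}w_{jk}\Big)\tilde g_j .
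\end{align*}
As a function of $(Z,\varepsilon)$, the vector $U(\bk)$ involves no column indexed by $\bk$. Each of its terms involves at most two columns.

\paragraph{Step 4: the size of $U$.}
Fix a coordinate $i\le n$. Orthogonality below refers to the inner product of $\|\cdot\|_*$.

The variables $(B_k\varepsilon)_i$ are orthogonal for different $k$, with squared norms at most $4h$. The variables $(z_kz_j^\top\varepsilon)_i$, $j\ne k$, are orthogonal for different sets $\{j,k\}$, with squared norms $2h$. By \eqref{weights}, \eqref{paths} and the Cauchy--Schwarz inequality,
\[
\sum_{|\bk|=\ell}\big(\|U^{(1)}_i\|_*^2+\|U^{(2)}_i\|_*^2\big)\le\frac{4h}{m^{\ell}}\sum_{j,l}v_j^2v_l^2\Big(\sum_kb_{jk}b_{lk}+b_{jl}^2\Big)\le\frac{32h}{m^\ell}\cS(v)^2 .
\]

For $U^{(3)}$, note that $|\tanh\chi_j|\le1\wedge|v_j|(|z_j^\top\varepsilon|+|\Pi z_j|)$. Its $L^8$ norm is therefore at most $C(1\wedge\sqrt h|v_j|)$. Also,
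\[
\nabla_\varepsilon\tilde g_{j,i}=v_j\big\{Z_{ij}\Pi z_j-\E(Z_{ij}\Pi z_j)\big\}-v_jZ_{ij}\Pi z_j\tanh^2\chi_j .
\]
Hence $\|\tilde g_{j,i}\|_*\lesssim\sqrt h|v_j|$. Let $\bar g_j=\E(\tilde g_j\mid\varepsilon)$. This function is odd in $\varepsilon$, so it has mean zero. Only the last term in the display contributes to its gradient. The Gaussian Poincar\'e inequality and H\"older's inequality give
\[
\|\bar g_{j,i}\|_*\lesssim\sqrt h\,|v_j|\,(1\wedge hv_j^2).
\]
The differences $\tilde g_{j,i}-\bar g_{j,i}$ are orthogonal for different $j$. We use orthogonality for them and the triangle inequality for the $\bar g_{j,i}$. With $\bar w_j=w_{jj}+1/m$,
\[
\Big(\sum_{|\bk|=\ell}\|U^{(3)}_i\|_*^2\Big)^{1/2}\lesssim\frac{(\ell+1)\sqrt h}{m^{\ell/2}}\Big\{\Big(\sum_jv_j^4\bar w_j^2\Big)^{1/2}+\sum_jv_j^2\bar w_j(1\wedge hv_j^2)\Big\}.
\]
Now $w_{jj}\le1$, and the diagonal terms of \eqref{S} give $\sum_jv_j^4w_{jj}\le4\cS(v)^2$. So the braces are at most $2\cS(v)+4h\cS(v)^2+2|v|^2/m$. Since $h\cS_m\le1$, we conclude that
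\begin{equation}\label{Ubound}
\max_i\sum_{|\bk|=\ell}\|U_i(\bk)\|_*^2\lesssim\frac{(\ell+1)^2h\,s^4}{m^\ell}\Big(\cS_m+\frac1m\Big)^2 .
\end{equation}

\paragraph{Step 5: summation.}
Let $1\le\ell\le n$. We remove the factors $B_{k_1},\dots,B_{k_\ell}$ one at a time by Lemma~\ref{create} with $q=\ell+1$. The lemma is applied given $\varepsilon$, both to the functions and to their derivatives in $\varepsilon$. The first removal costs $h+2\ell+3\le4(\ell+1)h$. Each later one costs $n+2\ell+3\le5n$. At the end we sum over $n$ coordinates. Thus
\begin{equation}\label{peel}
\Big\|\Pi\sum_{|\bk|=\ell}B_\bk U(\bk)\Big\|_*^2\le(\ell+1)h(5n)^\ell\max_i\sum_{|\bk|=\ell}\|U_i(\bk)\|_*^2,
\end{equation}
which is also true for $\ell=0$. By \eqref{Ubound} and $5n/m\le1/2$, the norms on the left sum over $\ell$ to at most $Cs^2(h\cS_m+h/m)$.

The bound \eqref{peel} applies equally to $\xi_n$, with $\sum_jv_ja_j(\bk)g_j$ in place of $U(\bk)$. The maximum on the right is then at most $m^{-n}(|v|^2+2|v|^4)$. Therefore
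\[
\|\Pi\xi_n\|_*^2\le3s^2n(n+1)(5n/m)^n\lesssim s^2(n/m)^2 .
\]
By \eqref{iterate}, $\xi_0\equiv\xi_n+\sum_{\ell<n}\sum_{|\bk|=\ell}B_\bk U(\bk)$. Inserting this into \eqref{score} proves \eqref{goal}. \qed

\subsubsection{A supporting lemma}

The following is a version of the usual $L^2$ bound for a Skorokhod integral.

\begin{lem}\label{create}
Let $F_1,\dots,F_r$ be $\R^n$-valued functions of $Z$. Suppose that $F_k$ does not depend on $z_k$, and is a sum of square integrable functions of at most $q$ columns each. If $\Pi$ projects onto the first $h\le n$ coordinates, then
\[
\E\Big|\Pi\sum_kB_kF_k\Big|^2\le(h+1+2q)\sum_k\E|F_k|^2 .
\]
\end{lem}

\begin{proof}
Since $\E B_k\Pi B_k=hI+\Pi$, the diagonal terms contribute at most $(h+1)\sum_k\E|F_k|^2$. Let $\E_l$ and $\Var_l$ act on $z_l$ only, and put $V_{kl}=\sum_a\Var_l(F_{k,a})$. For $k\ne l$, the cross term equals
\[
\E\sum_{b\le h}\sum_{a,c}\E_l\big[F_{k,a}(B_l)_{bc}\big]\;\E_k\big[F_{l,c}(B_k)_{ab}\big].
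\]
Bessel's inequality gives $\sum_{b,c}(\E_l[\varphi\,(B_l)_{bc}])^2\le2\Var_l\varphi$ for any $\varphi$. By Cauchy--Schwarz, the cross term is at most $\E V_{kl}+\E V_{lk}$. Finally, the Hoeffding decomposition of $F_k$ has no component of order above $q$, so $\sum_l\E V_{kl}\le q\,\E|F_k|^2$.
\end{proof}

\subsection{Proofs for the results in Section~\ref{s:upper}}

We use two standard facts (see Vershynin, 2018). Let $Z$ be a standard Gaussian matrix with $k$ rows, and let $\Theta\succeq0$. The Hanson--Wright inequality and a net argument give
\begin{equation}\label{conc}
\|Z\Theta Z^\top-(\tr\Theta)I\|\le C\big(\sqrt k\,\|\Theta\|_F+k\|\Theta\|\big)
\end{equation}
with probability at least $1-2e^{-k}$. If $Z$ has at most $k/16$ columns, its singular values lie in $[\sqrt k/2,2\sqrt k]$ with probability at least $1-2e^{-k/32}$.

\subsubsection{Proof of Proposition~\ref{scan}}

Condition on the training data. Under $\cP_0$ the $G_i$ are independent and symmetric. Given them up to sign, $T_h(M)$ is a Rademacher chaos of degree two with second moment at most one. By hypercontractivity (O'Donnell, 2014, Chapter~9), its $L^q$ norm is at most $q-1$ for $q\ge2$. So it exceeds $eq$ with probability at most $e^{-q}$. A union bound over $b$ and $l$ gives the level.

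Under the alternative, $S\le|u|^2\le4\Psi^2$, so the hypothesis forces $\Delta\ge8$. Take $l=\lceil\log_2(n/\Delta)\rceil$ and $h=h_l$. Then $\Delta/8\le h\le\Delta/2$, $h\ge2$, and the threshold is at most $C_{\alpha,J}L$. For $i\le h$ we have $G_i=V\Lambda^{1/2}\gamma_i$, where the $\gamma_i$ are independent and identically distributed with mean $u$. If $Y=z^\top b+\sigma\varepsilon$ with $z$ standard Gaussian, then $\E Y^2zz^\top=(|b|^2+\sigma^2)I+2bb^\top$. Hence $\E\gamma_i\gamma_i^\top\preceq16\Psi^2I$.

The numerator of $T_h$ has mean $\binom h2u^\top Nu$ and variance at most $C(h^2\Psi^4\|N\|_F^2+h^3\Psi^2|Nu|^2)$. By \eqref{strength}, its variance divided by its squared mean is at most $C\Psi^2/(hS)$. The squared denominator has mean at most $Ch^2\Psi^4\|N\|_F^2$. The inequalities of Chebyshev and Markov now give $T_h\ge c_\alpha hS/\Psi^2$ with probability at least $1-\alpha/4$. \qed

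\subsubsection{Proof of Proposition~\ref{ridge}}

Let $\sH=\{j:\lambda_j>\nu/2\}$ and let $\sT$ be its complement. Since $\nu\ge\nu_m(0)$,
\[
|\sH|\le9m,\qquad\|\Lambda_\sT\|_F^2\le\tfrac94m\nu^2 .
\]
There are thus at most $9m+1$ possible splits. Let $\cG$ be the event that, for all of them, the following hold: \eqref{conc} holds for $Z_\sT$ with $\Theta=\Lambda_\sT$ and with $\Theta=\Lambda_\sT^2$; the singular values of $Z_\sH$ lie in $[\sqrt{n_0}/2,2\sqrt{n_0}]$; and $|Z_\sT\Lambda_\sT u_\sT|^2\le4n_0|\Lambda_\sT u_\sT|^2$. This event has probability at least $1-e^{-cn_0}$, and we work on it.

Put $K_\sT=Z_\sT\Lambda_\sT Z_\sT^\top$. Choose $C_1\ge4$ so that $\|K_\sT-(\tr\Lambda_\sT)I\|\le C_1n_0\nu$. The matrix $K-K_\sT$ is positive semi-definite with rank at most $9m<n_0/2$. Therefore
\begin{equation}\label{bulk}
\text{all but the $|\sH|$ largest eigenvalues of $K$ lie within $C_1n_0\nu$ of $\tr\Lambda_\sT$.}
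\end{equation}
It follows that $A=K_\sT-w_\nu I$ has its spectrum in $[C_1n_0\nu,5C_1n_0\nu]$, and that $0\prec R_\nu\preceq A^{-1}$.

Let $\Pi_\sH$ and $\Pi_\sT$ select the two blocks of coordinates, and define
\[
P=Z_\sT\Lambda_\sT\Pi_\sT,\qquad F=Z_\sH^\top A^{-1}P,\qquad W=(\Lambda_\sH^{-1}+Z_\sH^\top A^{-1}Z_\sH)^{-1}.
\]
Then $\|P\|\lesssim\sqrt{n_0}\,\nu$, $\|F\|\lesssim1$ and $c\nu I\preceq W\preceq C\nu I$. The Woodbury formula gives $R_\nu=A^{-1}-A^{-1}Z_\sH WZ_\sH^\top A^{-1}$ and $\Lambda_\sH Z_\sH^\top R_\nu=WZ_\sH^\top A^{-1}$. One consequence, needed later, is
\begin{equation}\label{Q}
\|\Lambda Z^\top R_\nu\|\le\|WZ_\sH^\top A^{-1}\|+\|P\|\,\|A^{-1}\|\lesssim n_0^{-1/2}.
\end{equation}
Another is that $F^\top WF\preceq P^\top A^{-1}P$, and that $N=\Lambda-\Lambda Z^\top R_\nu Z\Lambda$ can be written as
\[
N=\Pi_\sT^\top\Lambda_\sT\Pi_\sT-P^\top A^{-1}P+(\Pi_\sH-F)^\top W(\Pi_\sH-F).
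\]
All three terms have operator norm at most $C\nu$, and the last two have rank at most $n_0$. Hence $\|N\|_F\lesssim\nu\sqrt{n_0\wedge r}$.

Let $t=u_\sT^\top\Lambda_\sT u_\sT$. Then $|Pu|^2\le2n_0\nu t$, so $u^\top P^\top A^{-1}Pu\le t/2$. Using $|a-b|^2\ge|a|^2/3-|b|^2/2$, we get
\[
u^\top Nu\ge\frac t4+\frac13u_\sH^\top Wu_\sH\gtrsim\sum_ju_j^2(\lambda_j\wedge\nu).
\]
The same representation gives
\[
|Nu|^2\lesssim|\Lambda_\sT u_\sT|^2+\frac{|Pu|^2}{n_0}+\nu^2|u_\sH|^2\lesssim\nu\sum_ju_j^2(\lambda_j\wedge\nu).
\]
These three bounds imply \eqref{strength}. \qed

\subsubsection{Proof of Proposition~\ref{local}}

\paragraph{Step 1: choice of the spectral parameter.}
For $w=x+\mathrm iy$, with $y>0$ free for the moment, let $R=(K-wI)^{-1}$, $g=\E\tr R$ and $\zeta=-1/g$. Rotation invariance gives $\E R=(g/n_0)I$, and we have $\im g=y\,\E\|R\|_F^2$. Hence
\begin{equation}\label{varrho}
\varrho(w):=\frac{n_0\im\zeta}y=1+n_0|\zeta|^2\,\E\|R-\E R\|_F^2 .
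\end{equation}
The function $n_0\zeta$ is the reciprocal Cauchy transform of the mean spectral distribution of $K$. This distribution has mean $\tr\Sigma$ and finite positive variance. By the Nevanlinna representation (Maassen, 1992),
\[
n_0\zeta=w-\tr\Sigma+\int\frac{\mu(dt)}{t-w}
\]
for a finite non-zero measure $\mu$. So $\varrho=1+\int|t-w|^{-2}\mu(dt)$ is continuous, and decreases strictly to one as $y$ grows.

As in Biane (1997), we follow a level curve. The function $y(x)=\min\{y\ge n_0\nu:\varrho(x+\mathrm iy)\le2\}$ is continuous, and $n_0\operatorname{Re}\zeta-x$ is bounded along its graph. We can therefore fix a point $w$ on the graph at which $\zeta=a+\mathrm i\eta$ for some $\eta$. At this point $1\le\varrho\le2$ and $\eta=\varrho y/n_0\ge\nu\ge a/\sqrt m$. Consequently
\begin{equation}\label{kappa}
\sum_k\frac{\lambda_k^2}{|\lambda_k-\zeta|^2}\le2m,\qquad \kappa:=y\im g=\frac{n_0\eta^2}{\varrho|\zeta|^2}\ge\frac{n_0}{2(m+1)}\ge\frac{C_0}4 .
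\end{equation}

\paragraph{Step 2: fluctuations.}
Let $R_k=(K-\lambda_kz_kz_k^\top-wI)^{-1}$ and $q_k=z_k^\top R_kz_k$. Put $\epsilon=\max_k(\E|q_k-g|^2)^{1/2}/\im g$, which is finite. The difference $R-R_k$ has rank one, and
\[
|\tr(R-R_k)|\le\|R-R_k\|_F=\frac{\lambda_k\im q_k}{y|1+\lambda_kq_k|}\le\frac1y .
\]
Because $\lambda_k\im q_k\le|1+\lambda_kq_k|$, we also have
\[
\frac{\im q_k}{|1+\lambda_kq_k|}\le\frac{\im q_k+|q_k-g|}{|1+\lambda_kg|}\le\frac{|\zeta|\,(\im g+2|q_k-g|)}{|\lambda_k-\zeta|}.
\]
Together with \eqref{kappa}, this gives
\[
\mathcal V:=\sum_k\E\|R-R_k\|_F^2\le(1+2\epsilon)^2(\im g)^2\,\frac{2m|\zeta|^2}{y^2},\qquad\text{where}\quad\frac{|\zeta|^2}{y^2}=\frac{\varrho}{n_0\kappa}.
\]
By the Efron--Stein inequality, $\mathcal V$ bounds both $\E|\tr R-g|^2$ and $\E\|R-\E R\|_F^2$. Moreover,
\[
\E|q_k-\tr R_k|^2=2\E\|R_k\|_F^2=\frac2y\,\E\im\tr R_k\le\frac{2(\kappa+1)}{y^2}.
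\]
Split $q_k-g$ into $q_k-\tr R_k$, $\tr R_k-\tr R$ and $\tr R-g$. We obtain
\[
\epsilon\le\frac{\sqrt{2(\kappa+1)}+1}\kappa+(1+2\epsilon)\sqrt{\frac{4m}{n_0\kappa}} .
\]
For large $C_0$ this implies $\epsilon^2\le C/C_0$. Then \eqref{varrho} and $|\zeta|^2\im g=\eta$ give
\[
\varrho-1\le n_0|\zeta|^2\mathcal V\le(1+2\epsilon)^2\,\frac{2m\varrho^2}{n_0}\le\frac C{C_0}.
\]
In particular $\varrho<2$. By the definition of $y(x)$, this forces $y=n_0\nu$. Hence $\nu\le\eta\le2\nu$.

\paragraph{Step 3: the three claims.}
For (a), $\E\tr\phi(K)=\kappa=y\eta/|\zeta|^2\le2n_0\nu^2/a^2$.

For (b), we have $z_j^\top\phi(K)z_j=y\im q_j/|1+\lambda_jq_j|^2$. With probability at least $1-4\epsilon^2\ge0.99$, it holds that $|q_j-g|\le\frac12\im g$. Then $\im q_j\ge\eta/(2|\zeta|^2)$. Since $|\lambda_j-\zeta|\le2\eta$ and $\lambda_j\le2|\zeta|$, also $|1+\lambda_jq_j|\le3\eta/|\zeta|$. The quadratic form is thus at least $y/(18\eta)\ge n_0/36$.

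For (c), an eigenvalue of $K$ further than $2n_0|\zeta|$ from $x$ contributes at least $(2n_0|\zeta|)^{-2}$ to $\|R-\E R\|_F^2$. By \eqref{varrho}, the expected number of such eigenvalues is at most $4n_0(\varrho-1)\le n_0/10$. Apply Markov's inequality and $|\zeta|\le a+2\nu$. \qed

\subsubsection{Proof of Theorem~\ref{upper}}

We show that each training block yields a matrix of strength $c\,\cS_m$ with probability at least $1/24$. Some block then succeeds with probability at least $1-\alpha/4$, and Proposition~\ref{scan} finishes the proof. We use the notation of the proof of Proposition~\ref{ridge} with $\nu=\nu_\circ$, and note that $n_0\asymp m$.

The kernel $D_{jk}^{-2}=\int_0^\infty te^{-t|\lambda_j-\lambda_k|}e^{-t\nu_j}e^{-t\nu_k}dt$ is positive semi-definite. Hence $\cS_m\le\cS_\sT+\cS_\sH$, where the two terms restrict both indices in \eqref{S} to $\sT$ and to $\sH$. It suffices to treat whichever is larger.

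\paragraph{The set $\sT$.}
If $\sT$ is non-empty, then $\nu_\circ=\nu_m(0)$, and \eqref{basic} gives $\nu_j\ge\nu_\circ/2$ on $\sT$. So $\cS_\sT\le m^{-1/2}\sum_{j\in\sT}u_j^2\lambda_j/\nu_\circ$. By Proposition~\ref{ridge}, $M_{\nu_\circ}$ has strength $c\,\cS_\sT$ on $\cG$.

\paragraph{The set $\sH$: reduction to cells.}
By \eqref{basic}, $\nu_I\le\nu_\circ+a_I\le3a_I$. For $j\in I$ we therefore have $a_I/2\le\lambda_j\le3a_I/2$ and $\nu_j\ge5\nu_I/6$. If $j\in I$ and $k\in I'$, then $D_{jk}\ge\frac23D_{II'}$, where $D_{II'}=|a_I-a_{I'}|+\nu_I+\nu_{I'}$. By construction, the intervals $[a_I-\nu_I/12,a_I+\nu_I/12]$ are disjoint. Hence
\[
\sum_{I'}\frac{\nu_I\nu_{I'}}{D_{II'}^2}\le6\nu_I\int_\R\frac{dt}{(|t-a_I|+\nu_I)^2}=12 .
\]
The Schur test now gives
\[
\cS_\sH^2\lesssim\sum_{I,I'}\sqrt{c_Ie_I}\sqrt{c_{I'}e_{I'}}\,\frac{\nu_I\nu_{I'}}{D_{II'}^2}\le12\,\cH^2,\qquad \cH^2:=\sum_Ic_Ie_I .
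\]

\paragraph{The set $\sH$: strength of $M'$.}
The matrix associated with $M'$ is $N=n_0\Lambda Z^\top R_{\nu_\circ}f(K)R_{\nu_\circ}Z\Lambda\succeq0$. By \eqref{Q}, $\|N\|_F\lesssim\|f(K)\|_F$ on $\cG$. By Proposition~\ref{local}(a),
\[
\E\|f(K)\|_F^2\le\sum_Ic_I^2\,\E\tr\phi_I(K)\lesssim\cH^2 .
\]

Let $x_I$ be the centre of $\phi_I$. The event in Proposition~\ref{local}(c) intersects $\cG$. Comparing it with \eqref{bulk} gives the deterministic bound $|x_I-\tr\Lambda_\sT|\lesssim n_0a_I$. So $|x_I-w_{\nu_\circ}|\lesssim n_0a_I$ on $\cG$. As $|t-x_I|\le n_0\nu_I\phi_I(t)^{-1/2}$ and $\phi_I\le1$, it follows that $(t-w_{\nu_\circ})^2\lesssim n_0^2a_I^2/\phi_I(t)$ for all real $t$. Thus, on $\cG$ and for $j\in I$,
\[
N_{jj}\gtrsim\frac{c_I}{n_0}\,z_j^\top\phi_I(K)^2z_j\ge\frac{c_I\,\{z_j^\top\phi_I(K)z_j\}^2}{n_0|z_j|^2}.
\]
Call $j\in I$ bad if $z_j^\top\phi_I(K)z_j<n_0/36$ or $|z_j|^2>2n_0$. By Proposition~\ref{local}(b), this has probability at most $0.02$. By Markov's inequality, the sum of $c_Iu_j^2$ over bad indices is at most $\cH^2/2$ with probability at least $0.96$. Altogether, with probability at least $1/2$,
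\begin{equation}\label{diag}
\|N\|_F\le C\cH\qquad\text{and}\qquad \bar N:=\sum_ju_j^2N_{jj}\ge c\,\cH^2 .
\end{equation}

Multiply the columns of $Z$ by independent random signs. This preserves the law of $Z$, the matrix $K$ and the event \eqref{diag}, and it conjugates $N$ by the signs. Over the signs, $u^\top Nu\ge0$ has mean $\bar N$. Its second moment is at most $3\bar N^2$, because $N_{jk}^2\le N_{jj}N_{kk}$. By the Paley--Zygmund inequality, $u^\top Nu\ge\bar N/2$ with conditional probability at least $1/12$. Hence $M'$ has strength $c\,\cH\gtrsim\cS_\sH$ with probability at least $1/24$. \qed

\subsection{Proofs for the results in Section 4}

\subsubsection{Proof of Theorem~\ref{adapt}}

(i) Condition \eqref{cond} forces $n\ge C_\alpha/4$, so events of probability $Ce^{-cn}$ can be absorbed into $\alpha/4$. Let $m=n_0/C_0$. We have $X_1X_2^\top=Z_1\Lambda Z_2^\top$. Let $\varsigma$ be the smallest non-zero singular value of $Z_1\Lambda$. Given $Z_1$, the restriction of $Z_2$ to the row space of $Z_1\Lambda$ is a standard Gaussian matrix with at most $k$ columns. So $\hat\nu\asymp C_2\varsigma/\sqrt{n_0}$ with probability at least $1-Ce^{-cn}$.

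Suppose that $\nu=\nu_m(0)>0$, and let $\Theta$ be diagonal with entries $\lambda_j^2\nu^2/(\lambda_j+\nu)^2$. Then $\Theta\preceq\Lambda^2$, $\tr\Theta=m\nu^2$ and $\|\Theta\|\le\nu^2$. By \eqref{conc},
\[
\varsigma^2\ge\{m-C(\sqrt{km}+k)\}\nu^2\ge m\nu^2/2
\]
if $c_0$ is small. Thus $\hat\nu\ge\nu_m(0)$ if $C_2$ is large. This is trivially true when $\nu_m(0)=0$.

For an upper bound when $r\ge k$, multiply $Z_1\Lambda$ on the left by a unit vector orthogonal to the first $k-1$ columns of $Z_1$. This gives $\E\varsigma^2\le\tau_{k-1}^2$. When $r<k$, the last column gives $\E\varsigma^2\le k\lambda_r^2$. By Markov's inequality, $\hat\nu\le C_\alpha(\tau_{cn}/\sqrt n+\lambda_r)$ outside a further event of probability $\alpha/4$.

Proposition~\ref{ridge} is uniform in $\nu$. It therefore shows that $M_{\hat\nu}$ has strength $c_\alpha$ times the sum in \eqref{cond}. Proposition~\ref{scan} completes the proof.

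(ii) Let $m>0$ and $\nu=\nu_m(0)$. By \eqref{nu}, at most $4m$ eigenvalues are at least $\nu$, and the squares of the others sum to at most $4m\nu^2$. So $\tau_{4m}\le2\sqrt m\,\nu$.

If $\nu\ge2\lambda_r$, take $\delta$ along the last eigenvector. Then $\nu_r\ge\nu/2$, so $\cS_m\le|u|^2\lambda_r/(\sqrt m\,\nu)$. Also $\rho(4m)\le3\sqrt m\,\nu/\lambda_r$.

If $\nu<2\lambda_r$, take $u_j^2=|u|^2/r$ for all $j$. From $2\lambda_j\lambda_k\le\lambda_j^2+\lambda_k^2$ and \eqref{basic} we get $\cS_m\le|u|^2/\sqrt r$. Also $\rho(4m)\le3\sqrt r$, because $\tau_{4m}=0$ unless $r>4m$.

In both cases $\cS_m\le3|u|^2/\rho(4m)$. Apply Theorem~\ref{lower}(i) with $m=2Cn/\alpha$. \qed

\subsubsection{Proof of Proposition~\ref{sparse}}

(i) For a set $A$ of $s$ coordinates, let $P_{A,l}$ project $\R^{h_l}$ onto the column space of the matrix with rows $(G_i)_A$, $i\le h_l$. Let $\mathbf 1$ be the vector of ones. Reject if, for some $A$ and $l$,
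\[
|P_{A,l}\mathbf 1|^2>C\{s\log(ep/s)+\log(8l^2/\alpha)\}.
\]
Under $\cP_0$, given the $G_i$ up to sign, the left side is the squared norm of a fixed projection, of rank at most $s$, of a Rademacher vector. The Hanson--Wright inequality and a union bound give level $\alpha/2$.

Under the alternative, let $A$ contain the support of $\delta$, and take $h=h_l$ as in the proof of Proposition~\ref{scan}. Then $|P_{A,l}\mathbf 1|^2\ge(\sum_{i\le h}\delta^\top G_i)^2/\sum_{i\le h}(\delta^\top G_i)^2$. The variables $\delta^\top G_i=u^\top\gamma_i$ are independent, with mean $|u|^2$ and second moment at most $16\Psi^2|u|^2$. By the inequalities of Chebyshev and Markov, the ratio is at least $c_\alpha h|u|^2/\Psi^2$ with probability at least $1-\alpha/2$.

(ii) Let $e_1$ be the first basis vector, and let $w$ be a uniformly random unit vector orthogonal to it. For $\varphi\in(0,\pi/2)$ and $t\in(0,1)$, put
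\[
v=e_1\cos\varphi+w\sin\varphi,\qquad\Sigma^{1/2}=I-(1-t)vv^\top,\qquad\beta_1=-\beta_0=\Sigma^{-1/2}e_1 .
\]
Reverse the sign of the first $\theta$ responses. There are then independent standard Gaussian vectors $a,b,\varepsilon\in\R^n$ such that
\[
Y=a\cos\varphi-b\sin\varphi+\varepsilon,\qquad Xe_1=ta\cos\varphi-b\sin\varphi,\qquad Xw=ta\sin\varphi+b\cos\varphi .
\]
For the null, take the same $X$ and an independent $Y\sim\mathcal N(0,2I)$.

Both mixtures are invariant under rotations that fix $e_1$. It therefore suffices to compare the laws of $(Y,\,Xe_1,\,Xww^\top X^\top+W)$, whose last entry is the Gram matrix of the last $p-1$ columns of $X$. Here $W$ is an independent Wishart matrix with $p-2\ge n$ degrees of freedom, so it has a density.

Fix $\varphi$ and condition on $a$. The triple at $t$ equals the triple at $t=0$ after shifting $b$ by $-ta\cot\varphi$, shifting $\varepsilon$ by $-ta\cos\varphi$, and shifting $W$ by a function of $(a,b,t)$ that tends to zero with $t$. Translation is continuous in $L^1$. So, as $t\to0$, both laws converge in total variation to their versions at $t=0$.

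At $t=0$ the triple is a function of $(Y,b,W)$. The pairs $(Y_i,b_i)$ are independent and Gaussian, with the same variances under both laws. Their correlation is $-\sin\varphi/\sqrt2$ under the alternative and zero under the null. Letting $\varphi\to0$ makes the total variation distance arbitrarily small. \qed

\end{document}
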